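\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\He}{\mathrm{H}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bbm}{\bm{m}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\loss}{loss}

\begin{document}
\title{Capacity Scaling of the $K$-User Broadcast Channel with Delayed CSIT at Fixed SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
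This work considers the sum capacity of the $K$-user Rayleigh-fading MISO Broadcast Channel (BC) with at least $K$ transmit antennas and completely outdated Channel State Information at the Transmitter (CSIT). This channel has about $K/\ln K$ Degrees of Freedom (DoF), but the DoF do not tell how the capacity grows with $K$ at a given SNR. We show that at every fixed SNR the sum capacity is $K/(\ln K)^{2+o(1)}$. Our upper and lower bounds differ by a factor $O((\ln\ln K)^4)$. The scheme splits each quantized overheard signal into an auxiliary part and a part that the overhearing user can then reconstruct. The converse holds for all codes, and improves on the physically degraded outer bound by a factor $(\ln K)^{1-o(1)}$.
\end{abstract}

\section{Introduction}

Consider a transmitter with $K$ antennas and total power $P$ that serves $K$ users over independent Rayleigh-fading links. With perfect CSIT, the sum capacity at a fixed $P$ is linear in $K$. Without CSIT it is at most $\ln(1+P)$. For CSIT that arrives only after the channel has changed, Maddah-Ali and Tse (MAT) \cite{MAT} found the sum DoF to be $K/H_K$, where $H_K=\sum_{k=1}^K 1/k$. Their converse passes to a physically degraded channel, and at finite power it gives
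\begin{equation}
\mathcal{C}\le \frac{K}{H_K}\ln(1+P).
\label{eq:degraded}
\end{equation}

Several works have since examined finite SNR. Precoders for the MAT scheme were optimized in \cite{YiGesbert}. The capacity was approximated in \cite{Vahid}, within a constant for two users and within $2\log_2(K+2)$ bits per user in general. A $K$-user scheme based on joint source-channel coding was proposed in \cite{He}, in the spirit of the two-user feedback scheme of \cite{SW}.

A related line of work combines delayed CSIT with an estimate of the current channel, and retransmits the interference in quantized form \cite{Yang}. Its $K$-user DoF were obtained by de Kerret, Gesbert, Zhang and Elia \cite{QMAT} with the Q-MAT scheme. In that setting a user overhears only a corrupted version of the signal that the transmitter later quantizes. Q-MAT therefore quantizes in two parts. One part is delivered to the user as an \emph{auxiliary} symbol, and the user obtains the other from its own observation. Both ends then hold the same bits, and these can enter XORs.

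\subsection{Many users at a fixed SNR}

The DoF describe the limit $P\to\infty$ for a given $K$. A large array works in the opposite regime. There the rate per user tends to zero by \eqref{eq:degraded}, so that even a constant gap per user would leave the growth of $\mathcal{C}$ undetermined. To our knowledge, this growth has remained open, and no bound of smaller order than \eqref{eq:degraded} was known. We determine it up to a power of $\ln\ln K$.

Our starting point is to apply the two-part quantization of \cite{QMAT} against the thermal noise. At power $P$ the auxiliary part can be made a fraction $\varepsilon=O(1/P)$ of the description. This overhead compounds over the phases of the MAT scheme to a factor of about $K^{\varepsilon}$. The factor stays bounded if transmission takes place in bursts of power of order $\ln K$, and the bursts cost a second logarithm. The main part of the paper shows that no code avoids this compounding.

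Besides \cite{MAT,QMAT}, the scheme uses Wyner--Ziv binning \cite{WZ} and decoding from binned descriptions \cite{Sanderovich}. The closest finite-SNR scheme is that of \cite{He}. The converse borrows three ideas. Strong data processing limits the key that can be drawn from correlated Gaussian sources per bit of communication \cite{LCV}. Our genies are chosen as in information-theoretic regularity lemmas \cite{Tao}. Finally, random projections of weakly overlapping vectors are nearly Gaussian \cite{DF,Reeves}.

\subsection{Notation}

Information is measured in nats, and we ignore the rounding of lengths to whole bits. We write $\mathcal{K}=\{1,\dots,K\}$ and $X^t=(X[1],\dots,X[t])$. The symbol $\ent(\cdot)$ denotes entropy, taken as differential entropy in the continuous coordinates. For a law $Q$ that may depend on $S$, we put
\[
D(T\,\|\,Q\mid S)=\E\big[D(P_{T|S}\,\|\,Q)\big].
\]
This quantity does not decrease when variables are added to $S$. All constants in $O(\cdot)$ are absolute.

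\subsection{System Model}

\subsubsection{$K$-user MISO BC}
The transmitter (TX) has $M$ antennas. In slot $t$, user $k\in\mathcal{K}$ receives
\[
y_k[t]=\bh_k^{\He}[t]\xv[t]+z_k[t].
\]
The channels $\bh_k[t]\sim\CN(0,\mathbf{I}_M)$ and the noises $z_k[t]\sim\CN(0,1)$ are independent over users and time. The matrix $\bH[t]$ collects the channels of slot $t$.

\subsubsection{Delayed CSIT}
The messages $W=(W_1,\dots,W_K)$ are independent and uniform. In a code of length $n$, the input $\xv[t]$ is a function of $(W,\bH^{t-1})$, and $\sum_t\E\|\xv[t]\|^2\le nP$. User $k$ decodes $W_k$ from $(y_k^n,\bH^n)$. The sum capacity is denoted by $\mathcal{C}$.

\section{Main Results}

\begin{theorem}
\label{thm:main}
There are absolute constants $c$ and $K_0$ such that, for $K\ge K_0$, $M\ge K$ and $1/\ln K\le P\le\ln K$,
\begin{equation}
\frac{PK}{150\,H_K^2}\;\le\;\mathcal{C}\;\le\;c\,\frac{PK\,(\ln\ln K)^4}{(\ln K)^2}.
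\label{eq:main}
\end{equation}
In particular, $\mathcal{C}=K/(\ln K)^{2+o(1)}$ as $K\to\infty$, for every fixed $P>0$.
\end{theorem}

\begin{proof}
Section~\ref{se:K} proves the lower bound, for all $M\ge K\ge2$ and $P\le 6H_K$. Section~\ref{se:conv} proves the upper bound, for all $M$ and $P\ge1/\ln K$.
\end{proof}

Outdated CSIT thus gives almost linear growth at any fixed SNR, however low. On the other hand, the growth $K/\ln K$ suggested by the DoF is not attained at any fixed SNR, however high. A sum rate of that order needs power $(\ln K)^{1+o(1)}$.

We first present the scheme for two users, where the role of the auxiliary symbols is easiest to see.

\section{Scheme for the $K=2$ User Case}

The scheme uses $K$ antennas, and each slot is either idle or active. The active slots have power $P_1$, and $\varepsilon$ is the auxiliary fraction, with
\[
P_1=6H_K,\qquad \varepsilon=1/H_K .
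\]
The quantizer is provided by the next lemma, which we state for all $K\ge2$.

\begin{lemma}
\label{lem:quant}
Fix $\eta>0$ and a set of $m\ge1$ users, called listeners. Let a message of $nm(1-\eta)/3$ nats be sent in $n$ slots, using a random codebook with i.i.d.\ $\CN(0,\frac{P_1}{K}\mathbf{I}_K)$ symbols. With the help of shared randomness, the TX can afterwards compute for each listener $l$ a string $d_l=(a_l,c_l)$. Here $a_l$ has $\varepsilon n/3$ nats and $c_l$ has $(1-\varepsilon)n/3$ nats. With probability tending to one as $n\to\infty$,
\begin{enumerate}
\item[(i)] each $c_l$ can be recovered from $(a_l,y_l^n,\bH^n)$;
\item[(ii)] the message can be recovered from $\bH^n$ and the $m$ strings $d_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:quant}.
\end{proof}

We call $a_l$ the auxiliary symbol of listener $l$. We also need to send common messages. Since $\E\|\bh_k\|^{-2}=1/(K-1)$, Jensen's inequality shows that they can be sent at any rate below
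\begin{equation}
\E\ln\big(1+P_1\|\bh_k\|^2/K\big)\ge\ln(1+P_1/2)>1/3 .
\label{eq:common}
\end{equation}

\subsection{Encoding and Transmission}
In phase~1, the TX sends $W_1$ with user~2 as listener, and then $W_2$ with user~1 as listener. This produces $d_2$ and $d_1$, respectively. In phase~2 it sends the common message $(a_1,a_2,c_1\oplus c_2)$.

\subsection{Decoding}
User~1 reads $a_1$ and recovers $c_1$ from what it overheard. It then obtains $c_2$ from the XOR, and $W_1$ from $d_2=(a_2,c_2)$. User~2 proceeds symmetrically.

\begin{remark}
The common message is longer than one string by the factor $1+\varepsilon$. With $K$ users, phase $j$ will contribute a factor $1+\varepsilon/j$.
\end{remark}

\section{Scheme for the $K$-User Case}
\label{se:K}

\subsection{Encoding and Transmission}

As in \cite{MAT}, phase $j$ handles one message $W_{\cS}$ for each set $\cS$ of $j$ users, and all users in $\cS$ must decode it. The messages of a phase have equal lengths, and those of phase~1 are the $W_k$.

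\subsubsection{Phase $j$ for $j<K$}
Each $W_{\cS}$ is sent as in Lemma~\ref{lem:quant}, in its own slots and with fresh codebooks. The listeners are the $K-j$ users outside $\cS$. Denote the resulting strings by $d_{l,\cS}=(a_{l,\cS},c_{l,\cS})$.

For a set $\cT=\{l_1,\dots,l_{j+1}\}$, the next message $W_{\cT}$ consists of the $j+1$ auxiliary symbols $a_{l,\cT\setminus l}$, $l\in\cT$, and the $j$ strings
\[
c_{l_i,\cT\setminus l_i}\oplus c_{l_{i+1},\cT\setminus l_{i+1}},\qquad i=1,\dots,j .
\]

\subsubsection{Phase $K$}
The message $W_{\mathcal{K}}$ is sent to all users at rate $1/3$, which is possible by \eqref{eq:common}.

\subsection{Decoding: Proof by Induction}

Every user decodes $W_{\mathcal{K}}$. Suppose that user $k$ knows $W_{\cT}$ for all $\cT\ni k$ of size $j+1$. It was a listener when $W_{\cT\setminus k}$ was sent, so it recovers $c_{k,\cT\setminus k}$ by (i). The XORs then give it $d_{l,\cT\setminus l}$ for every $l\in\cT$.

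Now let $\cS\ni k$ have size $j$. Taking $\cT=\cS\cup\{l\}$ shows that the user knows $d_{l,\cS}$ for all $l\notin\cS$. By (ii), it recovers $W_{\cS}$. The number of steps does not depend on the block length, so the error probability tends to zero.

\subsection{Calculation of the Rate}

Let $N_j$ be the total length of the messages of phase $j$. The strings produced in that phase have total length $N_j/(1-\eta)$. Each group of $j+1$ strings is replaced by a message of $(j+1)\varepsilon+j(1-\varepsilon)=j+\varepsilon$ string lengths. In the limit $\eta\to0$,
\[
N_{j+1}=\frac{j+\varepsilon}{j+1}N_j,
\qquad\text{so that}\qquad
N_j=\frac{N_1}{j}\prod_{i<j}\Big(1+\frac{\varepsilon}{i}\Big)\le\frac{eN_1}{j}.
\]
The number of active slots is then
\[
\sum_{j=1}^{K-1}\frac{3N_j}{K-j}+3N_K\le\frac{3eN_1}{K}(2H_{K-1}+1)\le\frac{9eH_KN_1}{K}.
\]
As $9e<25$, this number is below $25H_KN_1/K$ for small $\eta$, and the expected energy is below $150H_K^2N_1/K$. For $P\le P_1$, we add idle slots to reach the block length $150H_K^2N_1/(PK)$.

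The TX falls silent if it would exceed its energy budget. By the law of large numbers, this happens with vanishing probability. Fixing the codebooks and the shared randomness proves the lower bound in \eqref{eq:main}.

\section{Converse for the $K$-User Case}
\label{se:conv}

An arbitrary code has no phases, so we construct a substitute for them. We decompose the input into \emph{bands}, using nested genies of rapidly increasing size. We then show that the information a user must hold grows by a fixed factor from most bands to the next.

The capacity region is convex and symmetric, so we may assume that all users have the same rate $R$. Since $\xv[t]$ is independent of $\bH[t]$, the single-user bound gives $R\le\ln(1+P)\le P$. Put $\bar P=1+P$ and
\begin{equation}
\begin{gathered}
L=\Big\lfloor\frac{\ln K}{34\ln\ln K}\Big\rfloor,\qquad \rho=L^{17},\qquad P_0=\frac{L}{100\ln L},\\
\theta=\frac1{2L},\qquad \delta=\frac{\theta}{L^2},\qquad \kappa=\frac1{4P_0}.
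\end{gathered}
\label{eq:param}
\end{equation}
Then $\rho^{2L}\le K$, and $1\le P_0\le L/2$ for large $K$.

\subsection{Nested Genies}

A \emph{genie} is a sequence $V[1],\dots,V[n]$ of random variables in standard Borel spaces. Each $V[t]$ is drawn before slot $t$, from $(W,\bH^{t-1},V^{t-1})$ and fresh randomness. With $F[t]=(V^t,\bH^{t-1})$, define
\begin{align}
\cost(V)&=I(W;V^n|\bH^n)=\sum_t I(W;V[t]\,|\,V^{t-1},\bH^{t-1}),\label{eq:cost}\\
\loss(V)&=\sum_t\Big(\E\big\|\xv[t]-\E[\xv[t]\,|F[t]]\big\|^2+I\big(\xv[t];\bg^{\He}\xv[t]+z\,\big|\,F[t],\bg\big)\Big).\nonumber
\end{align}
Here $\bg\sim\CN(0,\mathbf{I}_M)$ and $z\sim\CN(0,1)$ are independent of everything else. The second equality in \eqref{eq:cost} holds because $\bH[t]$ is independent of all that precedes it. Always $0\le\loss(V)\le2nP$.

A \emph{refinement} of $V$ is a genie of the form $(V[t],U[t])$, in which $V[t]$ is drawn by its original rule and $U[t]$ is drawn next.

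Let $V_{-1}$ be constant. For $\ell=0,\dots,L-1$, put $\lambda_\ell=\rho^{2\ell+2}$. Choose $V_\ell$ among the refinements of $V_{\ell-1}$ so that $\loss+\cost/\lambda_\ell$ is within $n/\lambda_\ell$ of its infimum. Finally, let $V_L[t]=(V_{L-1}[t],W)$. Write
\[
F_\ell[t]=(V_\ell^t,\bH^{t-1}),\qquad \bbm_\ell[t]=\E[\xv[t]\,|F_\ell[t]],
\]
so that $\bbm_L=\xv$.

This choice has two consequences for $\ell\le L-1$. Comparison with $V_{\ell-1}$ gives $\cost(V_\ell)\le\cost(V_{\ell-1})+2nP\lambda_\ell+n$, and hence
\begin{equation}
\cost(V_\ell)=O(n\bar P\lambda_\ell).
\label{eq:small}
\end{equation}
Comparison with any refinement $(V_\ell,U)$ gives
\begin{multline}
\sum_t\Big(\E\big\|\E\big[\xv[t]-\bbm_\ell[t]\,\big|F_\ell[t],U^t\big]\big\|^2+I\big(U^t;\bg^{\He}\xv[t]+z\,\big|\,F_\ell[t],\bg\big)\Big)\\
\le\frac{I(W;U^n|V_\ell^n,\bH^n)+n}{\lambda_\ell},
\label{eq:regular}
\end{multline}
because the left side equals $\loss(V_\ell)-\loss(V_\ell,U)$.

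\subsection{Splitting the Received Signal into Bands}

For $1\le\ell\le L$, band $\ell$ is $\bbm_\ell[t]-\bbm_{\ell-1}[t]$. Call slot $t$ \emph{loud} if the squared norms of its bands sum to more than $P_0$, and \emph{quiet} otherwise. The bands are martingale differences, so the expected number of loud slots is at most $nP/P_0$.

Let $\bu_\ell[t]$ equal band $\ell$ in a quiet slot and zero in a loud slot. Let $v_\ell[t]$ be the least multiple of $\delta$ that is at least $\|\bu_\ell[t]\|^2+\theta$. Then
\begin{equation}
\sum_{\ell=1}^Lv_\ell[t]\le P_0+1\le2P_0\le L .
\label{eq:vsum}
\end{equation}
Let $\Gamma[t]$ consist of $v_1[t],\dots,v_L[t]$ and the type of the slot. It takes at most $2(2L^4)^L$ values, so $\ent(\Gamma[t])=O(L^2)$.

Using mutually independent $\CN(0,1)$ noises $z^\circ_k[t]$, $z_{k,\ell}[t]$ and $z'_{k,\ell}[t]$, define
\begin{align*}
y_k^\circ[t]&=\mathbf{1}\{t\text{ is loud}\}\,\bh_k^{\He}[t]\xv[t]+z_k^\circ[t],\\
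B_{k,\ell}[t]&=\bh_k^{\He}[t]\bu_\ell[t]+\sqrt{\theta}\,z_{k,\ell}[t],\\
Y_{k,\ell}[t]&=B_{k,\ell}[t]+\sqrt{\kappa v_\ell[t]}\,z'_{k,\ell}[t].
\end{align*}
For $0\le\ell\le L$, put
\[
S_{k,\ell}=\big(\bH^n,\Gamma^n,V_0^n,y_k^{\circ n},Y_{k,1}^n,\dots,Y_{k,\ell}^n\big),\qquad
T_{k,\ell}=\big(W_k,B_{k,\ell+1}^n,\dots,B_{k,L}^n\big).
\]
Given $\Gamma^n$, let $Q_\ell$ be the law under which the entries of $T_{k,\ell}$ are independent, $W_k$ is uniform, and $B_{k,i}[t]\sim\CN(0,v_i[t])$. The two quantities that we track are
\[
\Delta_\ell=\frac1K\sum_kD(T_{k,\ell}\,\|\,Q_\ell\mid S_{k,\ell}),\qquad
\Lambda_\ell=\frac1K\sum_kD(T_{k,\ell}\,\|\,Q_\ell\mid S_{k,\ell-1}).
\]
The first measures what a user learns about its message and the bands above $\ell$ from the bands up to $\ell$. The second, defined for $\ell\ge1$, measures what is left when band $\ell$ is withheld. Clearly $0\le\Lambda_\ell\le\Delta_\ell$.

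\begin{lemma}
\label{lem:ends}
We have $\Delta_L\ge nR-o(n)$, and $\Delta_\ell=O(n\bar PL)$ for every $\ell$.
\end{lemma}

\begin{proof}
In a quiet slot, $\bh_k^{\He}\bbm_0+\sum_\ell Y_{k,\ell}$ equals $\bh_k^{\He}\xv$ plus Gaussian noise of variance $L\theta+\kappa\sum_\ell v_\ell$. This variance is a function of $\Gamma[t]$, and it is at most $1$ by \eqref{eq:vsum}. It can therefore be raised to $1$ by adding noise. In a loud slot, $y_k^\circ$ is already a channel output. Thus the output of user $k$ can be simulated from $S_{k,L}$. Since $\Delta_L$ is the average of the $I(W_k;S_{k,L})$, Fano's inequality gives the first claim.

For the second claim, add $V_L^n$ to the conditioning. This fixes $W$ and all the bands. The message contributes $nR\le nP$. The entry $B_{k,i}[t]$ contributes
\[
\E\Big[\ln\frac{v_i}{\theta}+\frac{\|\bu_i\|^2+\theta}{v_i}-1\Big]\le\E\,\frac{v_i-\theta}{\theta}\le\frac{\E\|\bu_i\|^2+\delta}{\theta}.
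\]
These terms sum to at most $n(P+L\delta)/\theta$.
\end{proof}

\subsection{Growth from One Band to the Next}

We use the following standard consequence of the Gaussian logarithmic Sobolev inequality \cite[Ch.~5]{BGL}. Let $\gamma$ be the standard Gaussian law in any finite dimension, and let $Z\sim\gamma$ be independent of $X$. Then, for $0\le r\le1$,
\begin{equation}
D\big(P_{\sqrt{r}X+\sqrt{1-r}Z}\,\|\,\gamma\big)\le r\,D(P_X\,\|\,\gamma).
\label{eq:sdpi}
\end{equation}

\begin{lemma}
\label{lem:growth}
For $1\le\ell\le L$, we have $\Delta_{\ell-1}\ge\Delta_\ell+\kappa(\Delta_\ell-\Lambda_\ell)$.
\end{lemma}

\begin{proof}
Fix $k$, and abbreviate $T=T_{k,\ell}$, $S=S_{k,\ell-1}$, $B=B_{k,\ell}^n$ and $Y=Y_{k,\ell}^n$. Let $Q_B=\prod_t\CN(0,v_\ell[t])$ and $Q_Y=\prod_t\CN(0,(1+\kappa)v_\ell[t])$. Both laws are determined by $S$.

By the chain rule, $\Delta_\ell-\Lambda_\ell$ is the average over $k$ of $I(T;Y|S)$. Likewise, $\Delta_{\ell-1}-\Lambda_\ell$ is the average of $D(B\,\|\,Q_B\mid T,S)$. Condition on $(T,S)$, normalize the coordinates, and apply \eqref{eq:sdpi} with $r=1/(1+\kappa)$. This gives
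\[
I(T;Y|S)\le D(Y\,\|\,Q_Y\mid T,S)\le\frac{D(B\,\|\,Q_B\mid T,S)}{1+\kappa}.
\]
Averaging over $k$ completes the proof.
\end{proof}

The term $\kappa(\Delta_\ell-\Lambda_\ell)$ plays the role of the auxiliary symbols in the scheme. To use it, we need to know that $\Lambda_\ell$ is usually small.

\subsection{Few Bands Can Be Bypassed}

The next lemma says that a random projection of a vector is nearly Gaussian, unless it helps to estimate that vector.

\begin{lemma}
\label{lem:clt}
Let $0<\delta<\theta\le v$, and let $\bu$ be a random vector with $v-\delta\le\|\bu\|^2+\theta\le v$. Let $B=\bg^{\He}\bu+\sqrt{\theta}z$, where $\bu$, $\bg\sim\CN(0,\mathbf{I})$ and $z\sim\CN(0,1)$ are independent. With $\mu=\E\|\E[\bu\,|\bg,B]\|^2$,
\[
D\big(B\,\|\,\CN(0,v)\mid\bg\big)\le\frac{2v\sqrt{2v\mu}+\delta^2}{\theta^2-\delta^2}.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:clt}.
\end{proof}

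\begin{lemma}
\label{lem:leak}
We have $\displaystyle\sum_{\ell=1}^{L-1}\Lambda_\ell\le\frac{nP}{P_0}\ln(1+P_0)+O(n\bar PL^{-2})$.
\end{lemma}

\begin{proof}
Define
\[
G_\ell=\sum_t\ent\big(y_k^\circ[t]\,\big|\,F_\ell[t],\Gamma[t],\bh_k[t]\big),
\]
which does not depend on $k$. Let $p\le P/P_0$ be the expected fraction of loud slots. The Gaussian entropy bound and concavity give $G_0\le n\ln(\pi e)+np\ln(1+P/p)$. Also $G_{L-1}\ge n\ln(\pi e)$. Since $p\ln(1+P/p)$ increases with $p$,
\[
G_0-G_{L-1}\le\frac{nP}{P_0}\ln(1+P_0).
\]
It therefore suffices to prove that, for $1\le\ell\le L-1$,
\begin{equation}
\Lambda_\ell\le G_{\ell-1}-G_\ell+O(n\bar PL^{-3}).
\label{eq:leak}
\end{equation}
Fix $\ell$ and a set $\cJ$ of $q=\rho^{2\ell+1}\le K$ users. Note that $\lambda_{\ell-1}/q=q/\lambda_\ell=1/\rho$. Put
\[
X_k[t]=\big(y_k^\circ[t],B_{k,\ell+1}[t],\dots,B_{k,L}[t]\big),\qquad
C[t]=\big(V_{\ell-1}[t],\Gamma[t],\bH[t]\big).
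\]

\paragraph{Passing to the genie $V_{\ell-1}$}
The sequences $Y_{k,i}^n$ with $i<\ell$ are functions of $C^n$ and of noises that occur nowhere else. Hence $D(T_{k,\ell}\,\|\,Q_\ell\mid S_{k,\ell-1})\le D(T_{k,\ell}\,\|\,Q_\ell\mid C^n,y_k^{\circ n})$. Let $\phi_v$ be the density of $\CN(0,v)$, and let
\[
A=-\sum_t\sum_{i>\ell}\E\ln\phi_{v_i[t]}(B_{k,i}[t]),
\]
which does not depend on $k$. Since $\ent(y_k^{\circ n}|C^n)\le G_{\ell-1}$, we obtain
\begin{equation}
D(T_{k,\ell}\,\|\,Q_\ell\mid S_{k,\ell-1})\le nR+A+G_{\ell-1}-\ent(W_k,X_k^n\,|\,C^n).
\label{eq:a}
\end{equation}

\paragraph{Removing the future of the genie}
By subadditivity and the chain rule,
\begin{align*}
\sum_{k\in\cJ}\ent(W_k,X_k^n|C^n)&\ge\ent(W_{\cJ},X_{\cJ}^n|C^n)\\
&=qnR+\sum_t\ent\big(X_{\cJ}[t]\,\big|\,W_{\cJ},X_{\cJ}^{t-1},C^t\big)-\sum_tI\big(C[t];W_{\cJ},X_{\cJ}^{t-1}\,\big|\,C^{t-1}\big).
\end{align*}
Expand the last mutual information over the three components of $C[t]$. By the way it is drawn, $V_{\ell-1}[t]$ contributes at most the $t$-th term of \eqref{eq:cost}. The variable $\Gamma[t]$ contributes $O(L^2)$, and $\bH[t]$ contributes nothing. By \eqref{eq:small}, the last sum is $O(qn\bar PL^2/\rho)$.

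For $k\in\cJ$, let
\[
Z_k[t]=\Big(W_{\cJ},\,X_{\cJ}^{t-1},\,\Gamma^t,\,\big(\bh_j[t],X_j[t]\big)_{j\in\cJ,\,j<k}\Big).
\]
The CSIT is delayed, so $\bh_k[t]$ is independent of $(F_L[t],Z_k[t])$. We expand the entropy of $X_{\cJ}[t]$ over the users, and then over the entries of $X_k[t]$. Adding conditioning gives
\begin{align*}
\ent\big(X_{\cJ}[t]\,\big|\,W_{\cJ},X_{\cJ}^{t-1},C^t\big)\ge\sum_{k\in\cJ}\Big(&\ent\big(y_k^\circ[t]\,\big|\,F_\ell[t],Z_k[t],\bh_k[t]\big)\\
&+\sum_{i>\ell}\ent\big(B_{k,i}[t]\,\big|\,F_{i-1}[t],Z_k[t],\bh_k[t]\big)\Big).
\end{align*}
Here we have dropped the remaining channels of slot $t$, which are independent of the rest. We have also dropped the entries of $X_k[t]$ that precede $B_{k,i}[t]$. In a quiet slot, these are known quantities plus independent noise once $F_{i-1}[t]$ and $\bh_k[t]$ are given. In a loud slot, $B_{k,i}[t]$ is itself pure noise.

Combining these bounds with \eqref{eq:a} yields
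\begin{equation}
\frac1q\sum_{k\in\cJ}D(T_{k,\ell}\,\|\,Q_\ell\mid S_{k,\ell-1})\le G_{\ell-1}-G_\ell+O\Big(\frac{n\bar PL^2}{\rho}\Big)+\frac1q\sum_{k\in\cJ}\Big(e_k+\sum_{i>\ell}e_{k,i}\Big),
\label{eq:b}
\end{equation}
where
\begin{align*}
e_k&=\sum_tI\big(y_k^\circ[t];Z_k[t]\,\big|\,F_\ell[t],\Gamma[t],\bh_k[t]\big),\\
e_{k,i}&=\sum_tD\big(B_{k,i}[t]\,\big\|\,\CN(0,v_i[t])\;\big|\;F_{i-1}[t],Z_k[t],\bh_k[t]\big).
\end{align*}

\paragraph{A refinement that contains the group}
For $j\in\cJ$, form $\tilde X_j[t]$ in the same way as $X_j[t]$, but with a fresh channel $\tilde\bh_j[t]$ and fresh noises. Let
\[
U[t]=\Big(W_{\cJ},\,X_{\cJ}[t-1],\,\Gamma[t],\,\big(\tilde\bh_j[t],\tilde X_j[t]\big)_{j\in\cJ}\Big).
\]
This variable can be generated before $\bH[t]$, and no genie $V_i$ makes use of it. Thus, jointly with $(W,\bH^n)$, each pair $(V_i,U)$ has the law of a refinement of $V_i$.

A signal of mean power $s$ in Gaussian noise of variance $\sigma^2$ carries at most $s/\sigma^2$ nats. Consequently,
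\[
I(W;U^n|V_i^n,\bH^n)\le qnR+O(nL^2)+2qnP(1+1/\theta)=O(qn\bar PL^2).
\]
So the left side of \eqref{eq:regular}, written for $V_i$ and this $U$, is at most
\[
\omega=O(n\bar PL^2/\rho)
\]
for all $\ell\le i\le L-1$. For $i=L$ it is zero.

The joint law with $F_L[t]$ is unchanged if the channels and observations of slot $t$ in $(Z_k[t],\bh_k[t],X_k[t])$ are replaced by their fresh copies. After this replacement, these variables are functions of $U^t$.

\paragraph{Bounding the errors}
Given $\Gamma[t]$, the variable $y_k^\circ[t]$ is either a channel output or pure noise. Moreover $\Gamma[t]$ is part of $Z_k[t]$. Hence
\[
e_k\le\sum_tI\big(\bh_k^{\He}[t]\xv[t]+z_k^\circ[t];Z_k[t]\,\big|\,F_\ell[t],\bh_k[t]\big)\le\omega .
\]
For $i>\ell$, let
\[
\mu_t=\E\big\|\E\big[\bu_i[t]\,\big|\,F_{i-1}[t],Z_k[t],\bh_k[t],B_{k,i}[t]\big]\big\|^2 .
\]
The conditioning determines the type of the slot, and band $i$ equals $(\xv-\bbm_{i-1})-(\xv-\bbm_i)$. By Jensen's inequality,
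\[
\mu_t\le2\,\E\big\|\E[\xv[t]-\bbm_{i-1}[t]\,|F_{i-1}[t],U^t]\big\|^2+2\,\E\big\|\E[\xv[t]-\bbm_i[t]\,|F_i[t],U^t]\big\|^2 .
\]
Therefore $\sum_t\mu_t\le4\omega$. Now apply Lemma~\ref{lem:clt} conditionally on $(F_{i-1}[t],Z_k[t])$. We have $v_i[t]\le L$, so \eqref{eq:param} and the concavity of the square root give
\[
e_{k,i}=O\big(L^{7/2}\sqrt{n\omega}+nL^{-4}\big)=O(n\bar PL^{-4}).
\]
Insert these bounds in \eqref{eq:b} and average over all sets $\cJ$ of size $q$. This proves \eqref{eq:leak}.
\end{proof}

\subsection{Calculation of the Bound}

Lemma~\ref{lem:growth} shows that $\Delta_0\ge\Delta_1\ge\dots\ge\Delta_L$. We distinguish two cases.

Suppose first that $\Lambda_\ell>\Delta_L/2$ for at least half of the indices $1\le\ell\le L-1$. Then Lemma~\ref{lem:leak} gives
\[
\Delta_L\le\frac4{L-1}\sum_{\ell=1}^{L-1}\Lambda_\ell=O\Big(\frac{nP(\ln L)^2}{L^2}+\frac{n\bar P}{L^3}\Big).
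\]
Otherwise $\Lambda_\ell\le\Delta_\ell/2$ for at least half of these indices. Since $\kappa=25(\ln L)/L$, Lemma~\ref{lem:growth} gives, for large $L$,
\[
\Delta_0\ge(1+\kappa/2)^{(L-1)/2}\Delta_L\ge L^4\Delta_L .
\]
By Lemma~\ref{lem:ends}, we then have $\Delta_L=O(n\bar PL^{-3})$.

In both cases, we use $\Delta_L\ge nR-o(n)$ and let $n\to\infty$ to obtain
\[
R=O\Big(\frac{P(\ln L)^2}{L^2}+\frac{\bar P}{L^3}\Big).
\]
For $P\ge1/\ln K$ we have $\bar P=O(PL\ln L)$, so the second term is absorbed by the first. Substituting the value of $L$ and multiplying by $K$ proves the upper bound in \eqref{eq:main}.

\section{Conclusion}

At a fixed SNR, the MISO BC with completely outdated CSIT and $M\ge K$ has sum capacity $K/(\ln K)^{2+o(1)}$. One logarithm is the harmonic number already present in the DoF. The other arises because the transmitter learns the channel of an overhearing user, but not its noise. Auxiliary symbols repair this mismatch, and their cost accumulates over the phases.

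We have not removed the factor $(\ln\ln K)^4$ between the two bounds. The converse also relies on the noise being unknown to the transmitter, so it does not cover output feedback.

\appendices

\section{Proof of Lemma~\ref{lem:quant}}
\label{app:quant}

\paragraph{Single-letter quantities}
Let $s_l=\sqrt{K/P_1}\,\bh_l^{\He}\xv/\|\bh_l\|$. This variable is $\CN(0,1)$ and independent of $\bH$. Let $\hat s_l$ be $s_l$ plus independent $\CN(0,1)$ noise. Put
\[
I_0=I(s_l;\hat s_l)=\ln2,\qquad I_1=I(\hat s_l;y_l,\bh_l),\qquad I_{\cB}=I(\xv;\hat s_{\cB}|\bH),
\]
where $\cB$ is a set of listeners. Note that $I_{\{l\}}=I_0$. We have
\begin{equation}
I_0-I_1=\E\ln\Big(1+\frac1{1+P_1\|\bh_l\|^2/K}\Big)<\frac{K}{(K-1)P_1}\le\frac{\varepsilon}{3}.
\label{eq:aux}
\end{equation}
Next, $I_{\cB}=\E\ln\det(\mathbf{I}+\mathbf{G})$, where $\mathbf{G}$ is the Gram matrix of the vectors $\bh_l/\|\bh_l\|$, $l\in\cB$. Here $\tr\mathbf{G}=|\cB|$ and $\E\tr\mathbf{G}^2=|\cB|(1+(|\cB|-1)/K)\le2|\cB|$. For $x\ge0$ it holds that $\ln(1+x)\ge x/(1+x)\ge(5x-x^2)/9$. Applying this to the eigenvalues gives
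\begin{equation}
I_{\cB}\ge|\cB|/3 .
\label{eq:third}
\end{equation}
Below, $\imath$ denotes the $n$-letter information density of these laws, and $\xi>0$ is small.

\paragraph{Quantization}
For each listener, draw $e^{n(I_0+2\xi)}$ words with i.i.d.\ $\CN(0,2)$ entries. Give each word an independent uniform label of $n/3$ nats. Once it knows $\bH^n$, the TX computes $s_l^n$ and scans the words. It rejects a word $\hat s^n$ if $\imath(s_l^n;\hat s^n)>n(I_0+\xi)$. Otherwise it accepts the word with probability $\exp(\imath(s_l^n;\hat s^n)-n(I_0+\xi))$. The string $d_l$ is the label of the first accepted word, and $a_l$ is its initial part of $\varepsilon n/3$ nats.

This is rejection sampling from the test channel, conditioned on an event whose probability tends to one. So a word is accepted with probability tending to one. Moreover, the inputs, channels, outputs and accepted words are jointly within $o(1)$ of the i.i.d.\ law in total variation. By the law of large numbers, the true message and the accepted words pass the tests below with probability tending to one.

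\paragraph{Proof of (i)}
The listener looks for a word whose label begins with $a_l$ and which satisfies $\imath(\hat s^n;y_l^n,\bh_l^n)\ge n(I_1-\xi)$. A word of given index is independent of $(y_l^n,\bh_l^n)$, so it passes with probability at most $e^{-n(I_1-\xi)}$. The labels are independent of the selection. The expected number of wrong candidates is therefore at most $e^{n(I_0-I_1-\varepsilon/3+3\xi)}$. By \eqref{eq:aux}, this tends to zero for small $\xi$.

\paragraph{Proof of (ii)}
The decoder looks for a message $w'$ and for words $\hat s_l^n$ with labels $d_l$ such that
\[
\imath\big(\xv^n(w');\hat s_{\cB}^n\,\big|\,\bH^n\big)\ge n(I_{\cB}-\xi)\qquad\text{for all }\cB .
\]
Fix a wrong $w'$, and let $\cB$ be the set of listeners for which the candidate word is the accepted one. The codeword $\xv^n(w')$ is independent of $\bH^n$ and of the accepted words. The test for $\cB$ is thus passed with probability at most $e^{-n(I_{\cB}-\xi)}$.

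For $l\notin\cB$, condition on the two codewords, the channels, and the quantizers of the other listeners. Consider the words of listener $l$, other than the accepted one, that have label $d_l$ and pass the test for $\{l\}$. Their expected number is at most
\[
e^{n(I_0+2\xi)}\,e^{-n(I_0-\xi)}\,e^{-n/3}=e^{-n(1/3-3\xi)} .
\]
Sum over $\cB$ and use \eqref{eq:third}. The message $w'$ survives with probability at most $2^me^{-nm(1/3-3\xi)}$. For $9\xi<\eta$, a union bound over the messages completes the proof.

\section{Proof of Lemma~\ref{lem:clt}}
\label{app:clt}

Let $\bu'$ be an independent copy of $\bu$, and put $a=\|\bu\|^2+\theta$, $a'=\|\bu'\|^2+\theta$ and $\zeta=\bu^{\He}\bu'$. Let $p(b|\bg)$ be the conditional density of $B$.

Given $(\bu,\bu')$, the average over $\bg$ of $\phi_\theta(b-\bg^{\He}\bu)\,\phi_\theta(b-\bg^{\He}\bu')$ is a bivariate Gaussian density evaluated at $(b,b)$. It equals
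\[
\frac1{\pi^2(aa'-|\zeta|^2)}\exp\Big(-|b|^2\,\frac{a+a'-2\,\mathrm{Re}\,\zeta}{aa'-|\zeta|^2}\Big).
\]
Dividing by $\phi_v(b)$ and integrating gives
\[
\E\int\frac{p(b|\bg)^2}{\phi_v(b)}\,\mathrm{d}b=\E\,\frac{v^2}{|v-\zeta|^2-(v-a)(v-a')}.
\]
Since $|\zeta|\le v-\theta$, the denominator is at least $\theta^2-\delta^2>0$, which also ensures that the integral converges. The numerator exceeds the denominator by at most $2v|\zeta|+\delta^2$. Relative entropy is bounded by the $\chi^2$-divergence, so
\begin{equation}
D\big(B\,\|\,\CN(0,v)\mid\bg\big)\le\frac{2v\,\E|\zeta|+\delta^2}{\theta^2-\delta^2}.
\label{eq:chi}
\end{equation}

It remains to bound $\E|\zeta|$. Let $\bm\Sigma=\E[\bu\bu^{\He}]$, so that $\E|\zeta|^2=\tr\bm\Sigma^2$. The vector $\hat\bu=\bm\Sigma\bg B$ is a function of $(\bg,B)$, and it satisfies
\[
\E[\bu^{\He}\hat\bu]=\tr\bm\Sigma^2,\qquad
\E\|\hat\bu\|^2=(\tr\bm\Sigma+\theta)\tr\bm\Sigma^2+\tr\bm\Sigma^3\le2v\tr\bm\Sigma^2 .
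\]
In the first identity, $\bu$ may be replaced by $\E[\bu\,|\bg,B]$. The Cauchy--Schwarz inequality then gives $\tr\bm\Sigma^2\le2v\mu$. Hence $\E|\zeta|\le\sqrt{2v\mu}$, and the lemma follows from \eqref{eq:chi}.

\end{document}
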